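\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Arithmetic phases in Bayesian linear estimation:\\ How the replica formula fails for Hadamard matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The replica formula predicts that the mutual information of a linear estimation problem depends on a delocalized measurement matrix only through its spectrum. We show that this prediction fails for Walsh--Hadamard matrices and integer signals once the number of bits per component reaches the order $\sqrt{\log n}$, and we find the formula that replaces it. The new formula contains a $2$-adic term, equal to the Gaussian isoperimetric profile. This term creates a third phase, in which the Bayes estimator does no better than the linear one although the replica formula predicts recovery. Haar matrices, subsampled Hadamard matrices and the union of the identity and Hadamard bases have three different limits with the same spectrum. The effect is present at every practical size: half of the rows of a Hadamard matrix leave a linear amount of uncertainty about an $8$-bit signal even for $n=2^{200}$. The proofs start from a variational formula over rational subspaces which holds for every deterministic matrix. They use the reverse Minkowski theorem and the fact that Reed--Muller codes achieve erasure capacity.
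\end{abstract}

\section{Introduction}

The replica formula for linear estimation with an i.i.d.\ Gaussian matrix, predicted by Tanaka \cite{Tanaka}, is now a theorem \cite{RP,BMDK}. The adaptive interpolation method of Barbier and Macris \cite{BM} gives a short proof of it and of several related formulas. A basic question left by these works is how far such formulas reach, since the matrices used in practice are structured and contain little randomness.

The expected answer is \emph{spectral universality}. For orthogonally invariant matrices the replica method gives a formula that involves only the spectrum \cite{TUK,TCVS}. It was proved for a class of product matrices in \cite{BMMK} and at high temperature in \cite{LFSW}. Experiments indicate that Fourier, Hadamard and other delocalized matrices behave like invariant ones \cite{DT,ABKZ}. This has been established for message passing and for convex estimators \cite{DLS,WZF,DSL,GJKP}. Li, Fan, Sen and Wu \cite{LFSW} asked whether the mutual information and the minimum mean-square error (MMSE) are universal as well. The analysis of algorithms does not decide this, because in a hard phase the Bayes estimator outperforms them.

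In this paper we identify an obstruction to universality and compute its effect. When the signal has integer components, the phases of the problem are indexed by the \emph{rational subspaces} $V$ of $\RR^n$. In the phase $V$ the observer learns the signal exactly modulo $V$, and has only Gaussian information along $V$. The replica formula accounts for $V=\{0\}$ and $V=\RR^n$. Any other subspace pays a cost equal to its arithmetic height. For a Haar matrix this cost is prohibitive. For a Hadamard matrix it is of order $\sqrt{\log n}$ bits per component, which is about two bits when $n=10^6$.

Our main result, Theorem \ref{thm:had}, gives the limit of the conditional entropy for Hadamard matrices with arbitrary i.i.d.\ singular values, when the resolution of the signal and of the measurements grows with $n$. The replica formula is correct to leading order below the scale $\sqrt{\log n}$. From this scale on it must be replaced by a different scalar variational formula. Theorem \ref{thm:ss} solves a fully deterministic example, and Theorem \ref{thm:finite} gives non-asymptotic bounds for a fixed prior.

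We do not settle the question of \cite{LFSW} in the order of limits where the prior and the noise are fixed and $n\to\infty$. Our results show that such a limit cannot be uniform, and that for $b$-bit signals it cannot set in before $n=2^{cb^2}$. They also show that a positive answer would imply a statement in the geometry of numbers (Remark \ref{rmk:fixed}).

Two published theorems carry much of the weight. The first is the reverse Minkowski theorem, conjectured by Dadush (see \cite{DR}) and proved by Regev and Stephens-Davidowitz \cite{RSD}. Our formula for general matrices is a short consequence of it. The second is the theorem of Kudekar et al.\ \cite{RM} on Reed--Muller codes, which we use to compute heights. The link between entropy and Gaussian mass is familiar in lattice coding \cite{CDL}. A loss of information caused by rational coefficients is known for interference channels of fixed dimension \cite{EO}.

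Section \ref{sec:general} proves the formula for general matrices. Section \ref{sec:haar} applies it to Haar and circulant matrices, where it agrees with the replica prediction. Section \ref{sec:had} treats Hadamard matrices. The estimates on heights are proved in Section \ref{sec:heights}, which can be read on its own.

\section{A formula for every matrix: Main ideas}\label{sec:general}

We write $\log$ for the logarithm in base $2$ and measure entropies in bits. For a random matrix, entropies and errors are conditional on the matrix.

\subsection{Linear estimation of integer signals: Setting and result}

The signal $\bS\in\ZZ^n$ has i.i.d.\ components with law $P_0$. One observes
\begin{equation}\label{model}
\bY=\Phi\bS+\sqrt\Delta\,\bZ,
\end{equation}
where $\Phi$ is a known real matrix with $n$ columns, $\Delta>0$ and $\bZ$ is standard Gaussian. Since $I(\bS;\bY)=nH(P_0)-H(\bS|\bY)$, we work with the conditional entropy. Fix $\sigma\ge1$ such that $P_0$ has variance at most $\sigma^2$, and put
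\[
D=\tfrac12\log\big(2\pi e(\sigma^2+\tfrac1{12})\big)-H(P_0)\ge0,\qquad G=\Delta^{-1}\Phi^\intercal\Phi+\sigma^{-2}I .
\]
The uniform law on $Q\ge4$ consecutive integers, with $\sigma^2=(Q^2-1)/12$, has $D=\frac12\log(\pi e/6)<0.26$. The \emph{discrete Gaussian} law $P_0(x)\propto e^{-x^2/2\sigma^2}$ has $D\le1$ and satisfies $\EE e^{\lambda S}\le e^{\lambda^2\sigma^2/2}$. Both facts follow from Poisson summation.

A subspace $V\subset\RR^n$ is \emph{rational} if it is spanned by integer vectors. Its \emph{height} $\hgt(V)$ is the logarithm of the covolume of $\ZZ^n\cap V$ in $V$ \cite{Schmidt}. One has $\hgt(V)=\hgt(V^\perp)\ge0$. The orthogonal projection of $\ZZ^n$ onto $V$ is the dual lattice of $\ZZ^n\cap V$, so it has covolume $2^{-\hgt(V)}$. Let $G_V$ be the restriction of the quadratic form $G$ to $V$, written in an orthonormal basis. Define
\begin{equation}\label{potential}
\Psi(V)=\hgt(V)+\frac12\log\det\frac{G_V}{2\pi},\qquad \cE=\max_{V\text{ rational}}\big(-\Psi(V)\big),
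\end{equation}
with $\Psi(\{0\})=0$. Finally let $\tau=10(\log n+2)$.

\begin{thm}[Variational formula over rational subspaces]\label{thm:general}
For every $n$, $\Phi$, $\Delta$ and $P_0$ as above,
\[
\cE-nD\;\le\;H(\bS|\bY)\;\le\;\cE+n(\log\tau+2).
\]
\end{thm}

\begin{proof}
Combine Propositions \ref{prop:lower} and \ref{prop:upper} below.
\end{proof}

\begin{remark}[Size of the error]
The error is $O(D+\log\log n)$ per component, uniformly in the matrix and the noise. The factor $\tau$ comes only from \eqref{RSD} below, and any improvement of that inequality carries over. See \cite{LRR} for recent work on it.
\end{remark}

\subsection{The lattice of the problem}

Let $\Lambda$ be $\ZZ^n$ with the norm $|x|^2=x^\intercal Gx/2\pi$. The usual norm is written $\|x\|$. For rational $V$ let $\Lambda_V=\Lambda\cap V$, which has covolume $2^{\Psi(V)}$. Let $\Lambda/V$ be the projection of $\Lambda$ onto the $G$-orthogonal complement of $V$. For a discrete set $\Gamma$ write $\rho(\Gamma)=\sum_{x\in\Gamma}e^{-\pi|x|^2}$. Poisson summation gives, for a lattice $\Gamma$ with dual $\Gamma^*$ and for $t\ge1$ (see \cite{Ban,RSD}),
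\begin{equation}\label{poisson}
\rho(\Gamma-c)\le\rho(\Gamma)=\frac{\rho(\Gamma^*)}{\operatorname{covol}\Gamma},\qquad \rho(\Gamma)\le t^{\operatorname{rank}\Gamma}\rho(t\Gamma).
\end{equation}
Summing the first inequality over cosets gives $\rho(\Lambda)\le\rho(\Lambda_V)\rho(\Lambda/V)$.

The reverse Minkowski theorem \cite{RSD} states that if $\Gamma$ has rank at most $n$ and all its sublattices, of all ranks, have covolume at least $1$, then
\begin{equation}\label{RSD}
\rho(\tau\Gamma)\le3/2 .
\end{equation}

We also use the classical facts \cite{Stuhler,Grayson} that $\Psi$ attains its minimum and that
\[
\Psi(V+V')+\Psi(V\cap V')\le\Psi(V)+\Psi(V').
\]
Thus a sum of minimizers is a minimizer, and there is a largest one. The following lemma is the standard way to use these facts.

\begin{lemma}[Properties of minimizers]\label{lem:min}
(i) If $V$ minimizes $\Psi$, then $\rho(\tau\Lambda_V^*)\le3/2$ and $\rho(\tau(\Lambda/V))\le3/2$.

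(ii) The largest minimizer is invariant under every signed permutation matrix that commutes with $G$.
\end{lemma}

\begin{proof}
A primitive sublattice of $\Lambda/V$ has the form $\Lambda_{V'}/V$ with $V'\supset V$. A primitive sublattice of $\Lambda_V^*$ is the dual of $\Lambda_V/V'$ with $V'\subset V$. In both cases the covolume is $2^{\Psi(V')-\Psi(V)}\ge1$, so \eqref{RSD} applies. A matrix as in (ii) preserves $\Psi$, hence also its largest minimizer.
\end{proof}

\subsection{Lower bound}

\begin{proposition}[Lower bound]\label{prop:lower}
For every rational $V$ one has $H(\bS|\bY)\ge-\Psi(V)-nD$.
\end{proposition}

\begin{proof}
Let $r=\dim V$ and let $\Pi$ be the usual orthogonal projection onto $V^\perp$. Let $\mathbf U$ be uniform on $[0,1]^n$ and independent of $\bS$. The map $\Pi$ induces a surjective homomorphism of tori $\RR^n/\ZZ^n\to V^\perp/\Pi\ZZ^n$. Hence the class $\overline{\mathbf U}$ of $\Pi\mathbf U$ is uniform on a torus of volume $2^{-\hgt(V)}$. It is also the class of $\Pi(\bS+\mathbf U)$. Writing $h$ for differential entropy,
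\[
h\big(\Pi(\bS+\mathbf U)\big)=h(\overline{\mathbf U})+H\big(\Pi(\bS+\mathbf U)\,\big|\,\overline{\mathbf U}\big)\ge-\hgt(V)+H(\Pi\bS),
\]
where the inequality follows by conditioning on $\mathbf U$. The Gaussian law maximizes entropy at a given covariance, so
\begin{equation}\label{proj}
H(\Pi\bS)\le\hgt(V)+\frac{n-r}2\log\big(2\pi e(\sigma^2+\tfrac1{12})\big).
\end{equation}
Given $\Pi\bS$, one can subtract $\Phi\Pi\bS$ from $\bY$. The same Gaussian bound then gives $I(\bS;\bY|\Pi\bS)\le\frac12\log\det(\sigma^2G_V)$. Therefore
\begin{align*}
H(\bS|\bY)&\ge nH(P_0)-H(\Pi\bS)-I(\bS;\bY|\Pi\bS)\\
&\ge-nD+\frac r2\log(2\pi e\sigma^2)-\hgt(V)-\frac12\log\det(\sigma^2G_V)\ \ge\ -nD-\Psi(V).\qedhere
\end{align*}
\end{proof}

\subsection{Upper bound}

\begin{proposition}[Upper bound]\label{prop:upper}
One has
\[
H(\bS|\bY)\le\log\rho(\Lambda)+\tfrac n2\log e,\qquad \cE\le\log\rho(\Lambda)\le\cE+n\log\tau+2\log\tfrac32 .
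\]
\end{proposition}

\begin{proof}
Consider the linear estimator $\mathbf c=\EE\bS+\Delta^{-1}G^{-1}\Phi^\intercal(\bY-\Phi\,\EE\bS)$. Its error $\mathbf e=\bS-\mathbf c$ satisfies
\begin{equation}\label{error}
G\mathbf e=\sigma^{-2}(\bS-\EE\bS)-\Delta^{-1/2}\Phi^\intercal\bZ .
\end{equation}
So $G\mathbf e$ is centred with covariance at most $G$, and $\EE\,\pi|\mathbf e|^2\le n/2$. The conditional entropy is at most the cross-entropy with the probability $x\mapsto e^{-\pi|x-\mathbf c|^2}/\rho(\Lambda-\mathbf c)$ on $\ZZ^n$. Together with \eqref{poisson}, this proves the first inequality.

Now let $V$ minimize $\Psi$. Then $\rho(\Lambda)\ge\rho(\Lambda_V)=2^{\cE}\rho(\Lambda_V^*)\ge2^{\cE}$. By \eqref{poisson} and Lemma \ref{lem:min},
\[
\rho(\Lambda)\le2^{\cE}\rho(\Lambda_V^*)\rho(\Lambda/V)\le2^{\cE}\tau^n(3/2)^2.\qedhere
\]
\end{proof}

\subsection{The mean-square error}

The next statement makes precise the description of the phases given in the introduction.

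\begin{proposition}[MMSE]\label{prop:mmse}
Consider a sequence of models \eqref{model} with discrete Gaussian priors, and numbers $u=u_n$ with $u-\log\tau\to\infty$. Let $V_\pm$ minimize $\Psi(V)\pm u\dim V$. Then, uniformly in $\Phi$, $\Delta$ and $\sigma$,
\[
(1-o(1))\tr G_{V_+}^{-1}\;\le\;\EE\big\|\bS-\EE[\bS|\bY]\big\|^2\;\le\;\tr G_{V_-}^{-1}+o(n\sigma^2).
\]
\end{proposition}

\begin{proof}
Put $M=2^u/\tau\to\infty$. Lemma \ref{lem:min}, applied to $2^{\pm u}\Lambda$, gives $\rho(\Gamma/M)\le3/2$ for $\Gamma=\Lambda_{V_+}^*$ and for $\Gamma=\Lambda/V_-$. In particular every nonzero $w\in\Gamma$ has $|w|\ge M/3$. Comparing term by term with $\rho(\Gamma/M)$, we get
\begin{equation}\label{small}
\sum_{w\in\Gamma\setminus\{0\}}(1+|w|^2)e^{-\pi|w|^2/4}\to0 .
\end{equation}

For the lower bound, reveal $\bS$ modulo $V_+$. Up to translation, the posterior becomes the law on $\Lambda_{V_+}$ proportional to $e^{-\pi|x-c|^2}$, for some $c\in V_+$. In coordinates that are orthonormal for $|\cdot|$, its covariance is
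\[
\frac{I}{2\pi}+\frac1{4\pi^2}\nabla_c^2\ln\rho(\Lambda_{V_+}-c).
\]
By Poisson summation, $\rho(\Lambda_{V_+}-c)$ is proportional to $\sum_{w\in\Lambda_{V_+}^*}e^{-\pi|w|^2}\cos(2\pi\langle w,c\rangle)$. By \eqref{small}, the Hessian term tends to zero in operator norm, uniformly in $c$. In the usual coordinates the covariance is therefore at least $(1-o(1))G_{V_+}^{-1}$.

For the upper bound, estimate $\bS$ modulo $V_-$ by the point of $\Lambda/V_-$ nearest to the projection of $\mathbf c$. A failure requires $\langle\mathbf e,w\rangle\ge|w|^2/2$ for some nonzero $w\in\Lambda/V_-$. By \eqref{error}, $\langle\mathbf e,w\rangle$ is sub-Gaussian with variance proxy $|w|^2/2\pi$, so this event has probability at most $e^{-\pi|w|^2/4}$. By \eqref{small}, decoding succeeds with probability $1-o(1)$.

On success we know the $G$-orthogonal component of $\mathbf e$ transverse to $V_-$, and we add it to $\mathbf c$. The remaining error is the $G$-orthogonal projection of $\mathbf e$ onto $V_-$. By \eqref{error} its second moment is at most $\tr G_{V_-}^{-1}$. Finally, project the estimate onto the ball $\|x\|\le2\sigma\sqrt n$, which contains $\bS$ with probability $1-o(1)$. By Cauchy--Schwarz, the two exceptional events contribute $o(n\sigma^2)$.
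\end{proof}

\section{Application to Haar and circulant matrices}\label{sec:haar}

Let $J=\Phi^\intercal\Phi/\Delta$ and let $i(\gamma)=I(S;\sqrt\gamma S+Z)$ be the mutual information of the scalar channel. The replica symmetric (RS) prediction \cite{TUK,TCVS,BMMK} for $I(\bS;\bY)/n$ can be written
\begin{equation}\label{RS}
i_{\rm RS}=\inf_{s\ge0}\sup_{\gamma\ge0}\Big\{i(\gamma)+\frac1{2n}\log\det(I+sJ)-\frac12\log(1+s\gamma)\Big\}.
\end{equation}
Its stationarity conditions are the usual fixed point equations ${\rm mmse}(\gamma)=(\gamma+1/s)^{-1}=n^{-1}\tr(J+I/s)^{-1}$. Let
\[
\cE_{\rm RS}=\max\{0,-\Psi(\RR^n)\}
\]
be the maximum in \eqref{potential} restricted to the two trivial subspaces. The notation is justified by the following lemma, proved in Appendix \ref{app:RS}.

\begin{lemma}[The RS formula at high resolution]\label{lem:RS}
For every model \eqref{model}, $\big|H(P_0)-i_{\rm RS}-\cE_{\rm RS}/n\big|\le D+4$.
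\end{lemma}

\begin{thm}[Matrices without arithmetic phases]\label{thm:haar}
(i) Let $\Phi=\Phi_0O$, with $\Phi_0$ fixed and $O$ Haar distributed on the orthogonal group. Then $\cE\ge\cE_{\rm RS}$, $\EE\,\cE\le\cE_{\rm RS}+3n$, and
\[
\big|\EE H(\bS|\bY)-\cE_{\rm RS}\big|\le(D+4)n .
\]
(ii) Let $n$ be prime and $\Phi^\intercal\Phi$ circulant. If $g_0$ is the eigenvalue of $G$ on the constant vector, then $0\le\cE-\cE_{\rm RS}\le\frac12|\log(g_0/2\pi)|$.
\end{thm}

\begin{proof}
(i) The function $f(x)=\EE\,e^{-x^\intercal Gx/2}$ is radial and decreasing, with $f(0)=1$ and $\int f=2^{-\Psi(\RR^n)}$. It is therefore an average of indicators of centred balls $B_R$. Comparing with unit cubes,
\[
|\ZZ^n\cap B_R|\le\operatorname{vol}B_{R+\sqrt n/2}\le2^n\big(\operatorname{vol}B_R+(\pi e/2)^{n/2}\big).
\]
Hence $\EE\rho(\Lambda)=\sum_{x\in\ZZ^n}f(x)\le7^n2^{\cE_{\rm RS}}$. Jensen's inequality and Propositions \ref{prop:lower} and \ref{prop:upper} finish the proof.

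(ii) The largest minimizer of $\Psi$ is invariant under the cyclic shift. Since the $n$-th cyclotomic polynomial is irreducible over $\mathbb Q$, it is one of $\{0\}$, $\RR\mathbf1$, $\mathbf1^\perp$, $\RR^n$. Heights are nonnegative, so $\Psi(\RR\mathbf1)\ge\frac12\log(g_0/2\pi)$ and $\Psi(\mathbf1^\perp)\ge\Psi(\RR^n)-\frac12\log(g_0/2\pi)$.
\end{proof}

For Haar matrices and bounded $D$, the replica formula is thus correct within a constant number of bits per component, at every size and every resolution. We now show that the discrepancy is unbounded for Hadamard matrices.

\section{Application to Walsh--Hadamard matrices}\label{sec:had}

\subsection{Random singular values: Setting and main result}

Let $n=2^k$ and let $W$ be the symmetric orthogonal matrix $W_{tv}=2^{-k/2}(-1)^{t\cdot v}$, with $t,v\in\FF_2^k$. We take
\begin{equation}\label{hadmodel}
\Phi=\operatorname{diag}(d_t)\,W\,\Sigma ,
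\end{equation}
where the $d_t$ are i.i.d.\ and $\Sigma$ is any signed permutation matrix, random or not. Bernoulli variables $d_t$ give the subsampled randomized Hadamard transform.

The prior, the noise and the law of $d_t$ may depend on $n$. We assume that $D$ is bounded. We also assume that for some scale $L=L_n$ with $L/\log k\to\infty$ the variables
\[
\xi_t=-\frac1{2L}\log\frac{d_t^2/\Delta+\sigma^{-2}}{2\pi}
\]
are uniformly integrable and converge in law to a variable $\xi$. Thus $L$ is the order of the number of bits in play.

Let $\xi^\downarrow$ be the decreasing quantile function of $\xi$. Let $\varphi$ and $\mathsf N$ be the standard Gaussian density and distribution function. For $\beta\in[0,1]$ define
\[
\Xi(\beta)=\int_0^\beta\xi^\downarrow(u)\,du,\qquad \cU(\beta)=\varphi\big(\mathsf N^{-1}(\beta)\big)=-\int_0^\beta\mathsf N^{-1}(u)\,du .
\]
The function $\cU$ is the Gaussian isoperimetric profile. It is concave, symmetric about $1/2$, and zero at $0$ and $1$.

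\begin{thm}[Formula for Hadamard matrices]\label{thm:had}
Suppose that $\sqrt k/L\to\theta\in[0,\infty]$. Then, in $L^1$,
\begin{equation}\label{main}
\frac{H(\bS|\bY)}{nL}\longrightarrow F_\theta:=\max_{0\le\beta\le1}\Big\{\Xi(\beta)-\frac\theta2\,\cU(\beta)\Big\},
\end{equation}
where for $\theta=\infty$ the maximum is over $\beta\in\{0,1\}$. The quantity $\cE/(nL)$ has the same limit.
\end{thm}

\begin{proof}
Since $\log\tau+D=o(L)$, this follows from Theorem \ref{thm:general} and Propositions \ref{prop:hadlower} and \ref{prop:hadupper}.
\end{proof}

\begin{remark}[Range of validity of the replica formula]
By Lemma \ref{lem:RS}, the replica prediction for \eqref{main} is $F_\infty=\max\{0,\EE\xi\}$. By Theorem \ref{thm:haar} this is the true limit if $W$ is replaced by a Haar matrix. So the prediction is right to leading order when $L=o(\sqrt{\log n})$. In general it is right if and only if
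\[
\theta\ge2\sup_{0<\beta<1}\frac{\Xi(\beta)-\max\{0,\EE\xi\}}{\cU(\beta)} .
\]
The right side is positive whenever $\xi$ takes both signs.
\end{remark}

\begin{corollary}[Three phases of compressed sensing]\label{cor:three}
Let $d_t$ be Bernoulli with mean $\alpha\in(0,1)$. Let $\sigma=2^{a\sqrt k}$ and $\Delta=2^{-2b\sqrt k}$, with $a,b>0$. Then
\begin{equation}\label{three}
\frac{H(\bS|\bY)}{n\sqrt k}\longrightarrow F(a,b):=\max\Big\{0,\ (1-\alpha)a-\tfrac12\cU(\alpha),\ (1-\alpha)a-\alpha b\Big\}.
\end{equation}
For the discrete Gaussian prior one also has, in probability,
\[
\frac{\EE\|\bS-\EE[\bS|\bY]\|^2}{n\sigma^2}\longrightarrow
\begin{cases}
0&\text{if }(1-\alpha)a<\min\{\alpha b,\ \cU(\alpha)/2\},\\
1-\alpha&\text{if }(1-\alpha)a>\min\{\alpha b,\ \cU(\alpha)/2\}.
\end{cases}
\]
If $W$ is replaced by a Haar matrix, both statements hold with $\cU(\alpha)$ replaced by $+\infty$.
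\end{corollary}

The value $1-\alpha$ is the error of the linear estimator. So in the region $\cU(\alpha)/2<(1-\alpha)a<\alpha b$ the relative error vanishes for a Haar matrix, while for a Hadamard matrix nothing improves on linear estimation. The middle term of \eqref{three} comes from $V=\ker\Phi$. It does not involve $b$, so reducing the noise does not help.

\subsection{Proof of the formula}\label{sec:proof}

Signed permutations preserve heights, so $\cE$ does not depend on $\Sigma$ and we take $\Sigma=I$. For $T\subset\FF_2^k$ let $V_T$ be the span of the rows of $W$ indexed by $T$. It is rational, and
\begin{equation}\label{PsiT}
-\Psi(V_T)=L\sum_{t\in T}\xi_t-\hgt(V_T).
\end{equation}
The translations of $\FF_2^k$ commute with $G$, and act on the rows of $W$ by distinct characters. By Lemma \ref{lem:min}(ii), the largest minimizer of $\Psi$ is some $V_T$. Hence $\cE$ is the maximum of \eqref{PsiT} over $T$.

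The height of $V_T$ depends strongly on $T$. It is $O(n)$ when $T$ is a hyperplane, and of order $n\sqrt k$ for a typical set of the same size. We need a lower bound that holds simultaneously for all sets, and that is sharp for the sets correlated with the $\xi_t$. The two lemmas below are proved in Section \ref{sec:heights}. We write $|v|$ for the Hamming weight of $v\in\FF_2^k$.

\begin{lemma}[Upper bound on heights]\label{lem:up}
For every $T$, $\hgt(V_T)$ is at most the sum of the $|T|$ largest of the numbers $k/2-|v|$, $v\in\FF_2^k$.
\end{lemma}

\begin{lemma}[Lower bound on heights]\label{lem:low}
Let $(U_t)_{t\in\FF_2^k}$ be i.i.d.\ uniform on $[0,1]$. There are random variables $B_t$ with $n^{-1}\sum_t\EE|B_t+\mathsf N^{-1}(U_t)|\to0$ such that, almost surely,
\[
\hgt(V_T)\ge\frac{\sqrt k}2\sum_{t\in T}B_t\qquad\text{for all }T\subset\FF_2^k .
\]
\end{lemma}

In the next two propositions, $o(1)$ denotes a random variable that tends to zero in $L^1$.

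\begin{proposition}[Lower bound]\label{prop:hadlower}
$\cE/(nL)\ge F_\theta-o(1)$.
\end{proposition}

\begin{proof}
Let $\beta$ attain the maximum in \eqref{main}, and let $T$ index the $\lfloor\beta n\rfloor$ largest $\xi_t$. By the law of large numbers and uniform integrability, $n^{-1}\sum_{t\in T}\xi_t=\Xi(\beta)+o(1)$. If $\beta\in\{0,1\}$ the height vanishes. Otherwise $\theta<\infty$, and Lemma \ref{lem:up} with the central limit theorem gives $\hgt(V_T)\le\frac12n\sqrt k\,(\cU(\beta)+o(1))$. Insert this in \eqref{PsiT}.
\end{proof}

\begin{proposition}[Upper bound]\label{prop:hadupper}
$\cE/(nL)\le F_\theta+o(1)$.
\end{proposition}

\begin{proof}
Take $\theta'\in[0,\theta)$, or $\theta'=0$ if $\theta=0$. Heights are nonnegative, so for large $n$ we have $\hgt(V_T)/L\ge\theta'\hgt(V_T)/\sqrt k$ for all $T$.

Write $\xi_t=q_n(R_t)$, where $q_n$ is the decreasing quantile function of $\xi_t$ and the $R_t$ are i.i.d.\ uniform. Our assumptions give $q_n\to\xi^\downarrow$ in $L^1[0,1]$. Fix an integer $M$ and assign $t$ to the class $\ell_t=\lceil MR_t\rceil$. Let $y_j$ and $z_j$ be the averages of $\xi^\downarrow$ and of $-\mathsf N^{-1}$ over $[\frac{j-1}M,\frac jM]$. Both sequences are nonincreasing, and
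\begin{equation}\label{partial}
\sum_{j\le i}y_j=M\,\Xi(i/M),\qquad\sum_{j\le i}z_j=M\,\cU(i/M).
\end{equation}
Let $\epsilon_M$ bound the $L^1[0,1]$ errors of these two step approximations, with $\epsilon_M\to0$ as $M\to\infty$. Then $n^{-1}\sum_t|\xi_t-y_{\ell_t}|\le\epsilon_M+o(1)$.

For every permutation $\pi$ of $\{1,\dots,M\}$, the variables $U^\pi_t=R_t+(\pi(\ell_t)-\ell_t)/M$ are i.i.d.\ uniform. Apply Lemma \ref{lem:low} to each of these $M!$ families. For a set $T$ put $x_j=|\{t\in T:\ell_t=j\}|/n$. From \eqref{PsiT} we obtain, simultaneously for all $T$ and all $\pi$,
\begin{equation}\label{linear}
-\frac{\Psi(V_T)}{nL}\le\sum_jx_jy_j-\frac{\theta'}2\sum_jx_jz_{\pi(j)}+(1+\theta')\epsilon_M+o(1).
\end{equation}

We now adapt $\pi$ to $T$, by letting $\pi(j)$ be the rank of $x_j$ in decreasing order. Put $\beta(w)=|\{j:x_j>w\}|/M$. Writing $x_j=\int_0^\infty\mathbf 1(x_j>w)\,dw$ and using \eqref{partial},
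\[
\sum_jx_jy_j\le M\int_0^\infty\Xi(\beta(w))\,dw,\qquad\sum_jx_jz_{\pi(j)}=M\int_0^\infty\cU(\beta(w))\,dw .
\]
Both integrands vanish for $w\ge\max_jx_j$, and $\max_jx_j\le1/M+o(1)$ uniformly in $T$. Since $F_{\theta'}\ge0$, inequality \eqref{linear} becomes
\[
\cE/(nL)\le F_{\theta'}+(1+\theta')\epsilon_M+o(1).
\]
Let $n\to\infty$, then $M\to\infty$, then $\theta'\to\theta$. One has $F_{\theta'}\to F_\theta$, also for $\theta=\infty$, because $\Xi$ is continuous and $\cU>0$ on $(0,1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:three}]
Take $L=\sqrt k$, so that $\theta=1$. Then $\xi=a$ with probability $1-\alpha$ and $\xi=-b$ otherwise. The function $\Xi-\cU/2$ is convex on $[0,1-\alpha]$ and on $[1-\alpha,1]$. Its maximum is thus attained in $\{0,1-\alpha,1\}$, which gives \eqref{three}. The Haar version follows from Theorem \ref{thm:haar}. In both cases $\cE/(n\sqrt k)\to F(a,b)$, with the corresponding $F$.

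For the error, apply Proposition \ref{prop:mmse} with $u=k^{1/4}$, taking for $V_\pm$ the largest minimizers. They satisfy $-\Psi(V_\pm)\ge\cE-un$. Replacing $(a,b)$ by $(a+\epsilon,b-\epsilon)$ adds $\epsilon\sqrt k\dim V$ to $-\Psi(V)$. So for small $\epsilon$ of either sign,
\begin{equation}\label{shift}
F(a+\epsilon,b-\epsilon)\ge F(a,b)+\epsilon\,\frac{\dim V_\pm}n-o(1).
\end{equation}
In the first case of the corollary, $F$ vanishes near $(a,b)$. Then \eqref{shift} gives $\dim V_-=o(n)$, and $\tr G_{V_-}^{-1}\le\sigma^2\dim V_-=o(n\sigma^2)$.

In the second case we claim that $\dim(V_+\cap\ker\Phi)\ge(1-\alpha)n-o(n)$. For a Haar matrix, \eqref{shift} with $\epsilon<0$ gives $\dim V_+=n-o(n)$, which implies the claim. For a Hadamard matrix, $V_+=V_T$ for some $T$. Replacing $a$ by $a-\epsilon$ lowers $-\Psi(V_T)$ by $\epsilon\sqrt k\dim(V_T\cap\ker\Phi)+O(n)$. For small $\epsilon>0$ it lowers $F$ by $(1-\alpha)\epsilon$, and the claim follows.

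The form $G$ equals $\sigma^{-2}I$ on $\ker\Phi$, so $\tr G_{V_+}^{-1}\ge(1-\alpha-o(1))n\sigma^2$. Conversely, the linear estimator has error at most $\tr G^{-1}=(1-\alpha+o(1))n\sigma^2$.
\end{proof}

\subsection{A deterministic matrix}

The remaining results use the classical description of the lattice $W\ZZ^{2^k}$, which also underlies the Barnes--Wall lattices. View vectors as functions of $t\in\{0,1\}^k$ and let $t^v=\prod_{i:v_i=1}t_i$. These monomials form a basis of $\ZZ^{2^k}$. The expansion of $(-1)^{t\cdot v}=\prod_{i:v_i=1}(1-2t_i)$ in the functions $(-2)^{|v'|}t^{v'}$ is unitriangular. Therefore
\begin{equation}\label{smith}
W\ZZ^{2^k}=\bigoplus_{v\in\FF_2^k}2^{|v|-k/2}\,\ZZ\,t^v .
\end{equation}
Put $\eta_k=\sum_v(|v|-k/2)^+=\sum_v(k/2-|v|)^+$. Cauchy--Schwarz and the central limit theorem give
\begin{equation}\label{eta}
\eta_k\le2^k\sqrt k/4,\qquad\eta_k\sim2^k\sqrt{k/8\pi}.
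\end{equation}

\begin{thm}[Union of the identity and Hadamard bases]\label{thm:ss}
Let $k$ be even, $n=2^{k+1}$ and $\Phi=[\,I\ \ W\,]/\sqrt2$. Let $\sigma$ and $\Delta$ be as in Corollary \ref{cor:three}, with $D$ bounded. Then
\[
\frac{H(\bS|\bY)}{n\sqrt k}\longrightarrow\frac12\max\Big\{0,\ a-\frac1{\sqrt{8\pi}},\ a-b\Big\}.
\]
\end{thm}

For $\alpha=1/2$, formula \eqref{three} has the same shape with $1/\sqrt{2\pi}$ in place of $1/\sqrt{8\pi}$. For Haar matrices the middle term is absent. These three models have the same limiting spectrum and three different limits.

\begin{proof}
Let $N=2^k$. Let $\mathcal P$ be the group generated by the translations of $\FF_2^k$ and the multiplications by its characters. It consists of signed permutations of $\RR^N$, is preserved by conjugation by $W$, and commutes only with scalar matrices. The matrices $\operatorname{diag}(P,WPW)$, $P\in\mathcal P$, commute with $G$. They act on $\RR^n$ as two copies of one absolutely irreducible representation. By Lemma \ref{lem:min}(ii), the largest minimizer of $\Psi$ is therefore $\{0\}$, $\RR^n$, or
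\[
V_{p,q}=\{(px,qWx):x\in\RR^N\}
\]
for coprime integers $p,q$.

If $pq=0$, the restriction of $G$ is at least $(2\Delta)^{-1}I$, so $\Psi(V_{p,q})>0$ for large $k$. Otherwise let $\nu_p,\nu_q$ be the $2$-adic valuations of $p,q$. By \eqref{smith}, the point $(px,qWx)$ is integral exactly when, for each $v$, the coefficient of $t^v$ in $x$ lies in $2^{e_v}\ZZ$, where
\[
e_v=\max\{-\nu_p,\ |v|-k/2-\nu_q\}\ge(|v|-k/2)^+-\nu_p-\nu_q .
\]
One of the two valuations is zero, so $2^{\nu_p+\nu_q}\le\sqrt{p^2+q^2}$. Hence
\[
\hgt(V_{p,q})=\frac N2\log(p^2+q^2)+\sum_ve_v\ge\eta_k .
\]
Since $G\succeq\sigma^{-2}I$, we get $-\Psi(V_{p,q})\le Na\sqrt k-\eta_k+O(N)$. Equality holds up to $O(N)$ for $V_{1,-1}=\ker\Phi$. Finally, $-\Psi(\RR^n)=N(a-b)\sqrt k+O(N)$. Theorem \ref{thm:general} and \eqref{eta} complete the proof.
\end{proof}

\subsection{Fixed priors and finite sizes}

\begin{thm}[Non-asymptotic bound]\label{thm:finite}
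Let $n=2^k$ with $k$ even. Let $\Phi$ consist of any $m$ rows of $W\Sigma_1W\Sigma_2\cdots W\Sigma_r$, where the $\Sigma_j$ are signed permutation matrices. Let $P_0$ be uniform on $Q$ consecutive integers. Then for every $\Delta\ge0$,
\[
H(\bS|\bY)\ge(n-m)\log Q-0.26\,m-\frac{r\,n\sqrt k}4 .
\]
\end{thm}

\begin{proof}
For an invertible rational matrix $A$, let $\iota(A)=[\ZZ^n:\ZZ^n\cap A^{-1}\ZZ^n]$. This is the number of values of $Ax$ modulo $\ZZ^n$ for $x\in\ZZ^n$. Imposing first $A'x\in\ZZ^n$ and then $AA'x\in\ZZ^n$ shows that $\iota(AA')\le\iota(A)\iota(A')$. By \eqref{smith}, $\iota(W)=2^{\eta_k}$. So the vector $\mathbf f$ of fractional parts of $\Phi\bS$ has entropy at most $r\eta_k$.

Let $\mathbf U$ be independent and uniform on $[0,1]^m$. The rows of $\Phi$ are orthonormal, so $\Phi\bS+\mathbf U$ has covariance $(Q^2/12)I$. Thus
\[
H(\Phi\bS|\mathbf f)=h(\Phi\bS+\mathbf U|\mathbf f)\le\frac m2\log\frac{2\pi eQ^2}{12}\le m(\log Q+0.26).
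\]
Conclude with $H(\bS|\bY)\ge n\log Q-H(\Phi\bS)$ and \eqref{eta}.
\end{proof}

\begin{remark}[Comparison with the replica prediction]\label{rmk:numbers}
Take $Q=256$, $m=n/2$ and $r=1$. The bound is $3.87-\sqrt k/4$ bits per component. It exceeds $2.7$ for $n=2^{20}$ and $0.3$ for $n=2^{200}$, even without noise.

In contrast, for fixed $Q$ and $m/n=\alpha>0$, formula \eqref{RS} gives $i_{\rm RS}\to H(P_0)$ as $\Delta\to0$, independently of $n$. Indeed the term $\frac\alpha2\log(1+s/\Delta)$ forces $s\to0$, while $\sup_\gamma\{i(\gamma)-\frac12\log(1+s\gamma)\}$ is nonnegative and tends to $H(P_0)$ as $s\to0$. For large $Q$, the replica formula can therefore be accurate at all noise levels only if $\log n$ is at least of order $(\log Q)^2$.
\end{remark}

\begin{remark}[Binary signals]
There is also a loss for uniform binary signals when the measurement rate vanishes. For uniform $v$ one has $\EE e^{\lambda(k/2-|v|)}\le e^{\lambda^2k/8}$. With Lemma \ref{lem:up} and Jensen's inequality, this gives $\hgt(V_T)\le m\sqrt{\frac k2\ln\frac nm}$ for $|T|=m$. By \eqref{proj}, any $m$ rows of $W$ that achieve $H(\bS|\bY)=o(n)$ must satisfy $m\ge(2-o(1))\,n/\sqrt{k\ln k}$. Without noise, $O(n/k)$ rows of independent random signs suffice \cite{ER}.
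\end{remark}

\begin{remark}[Universality at fixed parameters]\label{rmk:fixed}
Suppose that the replica formula holds, for all fixed priors and noise levels, in the universality class of \cite{DSL}. Let $V_n\subset\RR^n$ be rational subspaces with $\dim V_n/n\to\alpha\in(0,1)$, whose orthogonal projections differ from $(\dim V_n/n)I$ by at most $n^{-1/2+o(1)}$ in each entry. Then necessarily $\hgt(V_n)/n\to\infty$.

Indeed, suppose that $\hgt(V_n)\le Cn$ along a subsequence. Take for $\Phi$ the projection onto $V_n$, multiplied on the right by random signs. By \eqref{proj}, the uniform prior satisfies $H(\bS|\bY)/n\ge(1-\alpha)\log Q-C-1$ for all $\Delta$ and large $n$. For large fixed $Q$ and small fixed $\Delta$, this contradicts the limit computed in Remark \ref{rmk:numbers}. We do not know whether all such sequences of subspaces have superlinear height.
\end{remark}

\section{Heights of Walsh subspaces}\label{sec:heights}

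This section proves Lemmas \ref{lem:up} and \ref{lem:low}. In the orthonormal basis given by the rows of $W$, the projection of $\ZZ^n$ onto $V_T$ is the restriction to $T$ of the lattice \eqref{smith}. This projection has covolume $2^{-\hgt(V_T)}$. The index of an integer lattice is the greatest common divisor of the maximal minors of a generating matrix. Therefore
\begin{equation}\label{gcd}
\hgt(V_T)=\frac{k|T|}2-\log\ \gcd_{\mathcal B\subset\FF_2^k,\ |\mathcal B|=|T|}\Big(2^{\sum_{v\in\mathcal B}|v|}\det(t^v)_{t\in T,\,v\in\mathcal B}\Big).
\end{equation}
The monomials generate $\ZZ^T$, so the determinants alone have no common factor. The greatest common divisor in \eqref{gcd} is thus a power of $2$.

\subsubsection*{Proof of Lemma \ref{lem:up}}

Let $w$ be the sum of the $|T|$ smallest weights $|v|$. Every term under the greatest common divisor in \eqref{gcd} is divisible by $2^w$. Hence $\hgt(V_T)\le k|T|/2-w$. \hfill$\blacksquare$

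\subsubsection*{Proof of Lemma \ref{lem:low}}

The Reed--Muller code ${\rm RM}(d,k)$ is the space of polynomial functions $\FF_2^k\to\FF_2$ of degree at most $d$. Let $r_d(T)$ be the dimension of its restriction to $T$. Choose monomials greedily, by increasing degree, until they form a basis $\mathcal B$ of $\FF_2^T$. The corresponding determinant in \eqref{gcd} is odd, and exactly $|T|-r_d(T)$ elements of $\mathcal B$ have degree greater than $d$. The greatest common divisor is a power of $2$, so it divides $2^{\sum_{v\in\mathcal B}|v|}$. We obtain
\begin{equation}\label{rank}
\hgt(V_T)\ge\frac{k|T|}2-\sum_{d=0}^{k-1}\big(|T|-r_d(T)\big).
\end{equation}

We bound the right side below by a linear function of $T$, following Edmonds' greedy construction \cite{Edmonds}. Order the points by increasing $U_t$. Let $\delta_t\in\{0,\dots,k\}$ be the least degree of a polynomial over $\FF_2$ that vanishes at all predecessors of $t$ but not at $t$. For the points $t\in T$ with $\delta_t\le d$, these polynomials form a triangular system on $T$. Hence $r_d(T)\ge|\{t\in T:\delta_t\le d\}|$, and \eqref{rank} gives, for all $T$,
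\[
\hgt(V_T)\ge\sum_{t\in T}\Big(\frac k2-\delta_t\Big)=\frac{\sqrt k}2\sum_{t\in T}B_t,\qquad B_t:=\frac{k-2\delta_t}{\sqrt k}.
\]

It remains to find the limit of $B_t$. We use the theorem of \cite{RM} in its form for EXIT functions. Suppose that the rates of ${\rm RM}(d_k,k)$ tend to $R\in(0,1)$, and that each coordinate other than $t$ is revealed independently with probability $u$. Then the probability that the revealed coordinates determine coordinate $t$ tends to $1$ if $u>R$, and to $0$ if $u<R$.

Fix $x\in\RR$ and take $d_k=\lfloor k/2+x\sqrt k/2\rfloor$, so that $R=\mathsf N(x)$. Given $U_t=u$, the other points precede $t$ independently with probability $u$. Moreover, $\delta_t>d_k$ holds exactly when the predecessors of $t$ determine coordinate $t$ in ${\rm RM}(d_k,k)$. So $\mathbb P(\delta_t>d_k\,|\,U_t=u)$ tends to $1$ if $x<\mathsf N^{-1}(u)$, and to $0$ if $x>\mathsf N^{-1}(u)$. It follows that $B_t+\mathsf N^{-1}(U_t)\to0$ in probability. By translation invariance, the law of this variable does not depend on $t$.

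Finally, when the points are added in order, $r_d$ increases at $t$ exactly when $\delta_t\le d$. So $|\{t:\delta_t\le d\}|=\dim{\rm RM}(d,k)$, which means that the empirical law of the $\delta_t$ is binomial with parameters $k$ and $1/2$. Hence $\EE B_t^2=1$, and the convergence holds in $L^1$. \hfill$\blacksquare$

\appendix
\section{Proof of Lemma \ref{lem:RS}}\label{app:RS}

Write $H=H(P_0)$ and $C=\frac1{2n}\log\det(I+\sigma^2J)$. Since $i(\gamma)\le\min\{H,\frac12\log(1+\sigma^2\gamma)\}$, the choices $s=0$ and $s=\sigma^2$ in \eqref{RS} give $i_{\rm RS}\le\min\{H,C\}$.

For the converse, if $s\ge\sigma^2$ then $\gamma=0$ gives a value at least $C$. If $s\le\sigma^2$, take $\gamma=1$. The mean posterior variance of $S$ given $S+Z$ is at most $1$, so $i(1)\ge H-\frac12\log(2\pi e\cdot\frac{13}{12})\ge H-3$. The remaining terms equal $\frac1{2n}\log\det((1-w)I+wJ)$ with $w=s/(1+s)$. This is concave in $w$, so its minimum is at $s=0$ or $s=\sigma^2$. Since $H\ge\frac12\log(1+\sigma^2)-D$, we conclude that
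\[
(H-C)^+\le H-i_{\rm RS}\le(H-C)^++D+3 .
\]
Finally, $H-C+\Psi(\RR^n)/n=H-\frac12\log(2\pi\sigma^2)$ lies in $[-D,1]$. This proves the lemma. \hfill$\blacksquare$

\end{document}
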